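\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,paralist,cite}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}\newtheorem{defn}{Definition}
\theoremstyle{remark}\newtheorem{ex}{Example}
\DeclareMathOperator{\E}{E}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\nn}{{\backslash n}}

\begin{document}
\title{The Shannon Limit of Distributed Functional Quantization at High Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Distributed functional scalar quantization (DFSQ) describes the performance of one architecture for computing a function of separately encoded sources. We determine the high-resolution rate region over \emph{all} codes, of all block lengths, for every function that has no symmetry acting separately on its arguments. Almost every smooth function has this property, and the sources may be dependent and arbitrary in number. The region is that of DFSQ with Slepian--Wolf coding, with the constant $12$ replaced by $2\pi e$, so no code saves more than $0.255$ bit per source. The main step shows that a decoder able to compute a function accurately can also recover the sources, up to the symmetries of the function. For analytic functions the condition is sharp: any nontrivial symmetry lets a structured code beat the formula for some source. This gives a continuous counterpart of the Han--Kobayashi dichotomy for any number of encoders. We also find the exact region for a class of problems in which structured codes improve on the formula, including quadratic forms of a Gaussian pair.
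\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{uppose} that $N$ sensors observe dependent real variables $X=(X_1,\ldots,X_N)$ and compress them separately for a decoder that needs only $g(X)$. Misra, Goyal and Varshney~\cite{MGV} found the best companding quantizers for this task at high resolution. Sun, Misra and Goyal~\cite{SMG} extended the theory to unbounded sources and showed that the decoder may simply apply $g$ to the quantized values. These results optimize within an architecture that first rebuilds the sources and then computes. They leave open how many bits the computation requires when any code is allowed.

That architecture can be far from optimal. K\"orner and Marton~\cite{KM} showed that linear codes can deliver a sum without delivering its terms. For the difference of two Gaussian sources, a lattice version of their idea saves a number of bits that grows without bound with the correlation, even at high resolution~\cite{KP}. A converse for a general $g$ must rule out every device of this kind, at every block length.

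We show that such savings require a change of variables, applied separately at each sensor, that preserves $g$. When there is none we call $g$ \emph{rigid}. Under mild integrability conditions, the least total rate at which a rigid function can be computed with mean-squared error $D\to0$ is
\begin{equation}\label{eq:sum}
R_{\rm sum}(D)=h(X)+\sum_{n=1}^N\E\log\gamma_n(X_n)-\frac N2\log\frac{2\pi eD}{N}+o(1),
\end{equation}
where $\gamma_n$ is the sensitivity profile of DFSQ. We obtain the whole rate region with the same precision.

Sec.~\ref{sec:prelim} covers earlier work and the coding model. Sec.~\ref{sec:recover} identifies what an accurate decoder must learn, and Sec.~\ref{sec:region} gives the rate region and the dichotomy. Examples and conclusions follow in Secs.~\ref{sec:ex} and~\ref{sec:concl}. Proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Previous Work}

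When the sources themselves are wanted, the standard method is the quantize-and-bin scheme of Berger and Tung~\cite{Berger,Tung,HK80}. Zamir and Berger~\cite{ZB} proved it asymptotically optimal at high resolution for continuous sources. It is exactly optimal for a Gaussian pair under squared error~\cite{WTV}, and Chen, Sun and Xu~\cite{CSX} recently proved exactness at low distortion for finite-alphabet pairs of full support. In these problems the fidelity criterion itself forces the decoder to learn the sources.

Less is known for computation. Yamamoto~\cite{Yam} solved the case of one encoder with decoder side information, and Linder, Zamir and Zeger~\cite{LZZ} found high-resolution asymptotics in that setting. With several encoders, work on continuous sources has concentrated on linear functions of Gaussian variables. Some of these problems are solved~\cite{WTV}, while others have bounds that differ by a constant~\cite{KP,Wagner}. Within DFSQ, an ``equivalence-free'' condition ensures that non-regular companders do not help~\cite{MGV}.

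The closest result in spirit is due to Han and Kobayashi~\cite{HK87}. For lossless computation with two finite-alphabet sources, they characterized the functions whose rate region is the Slepian--Wolf region for every positive source law. Extensions appear in~\cite{KW,Wat}. Whether structured codes help for a given source is delicate even for the binary sum, where it was settled only recently~\cite{TW}. The Han--Kobayashi criterion does not carry over to our setting. It forbids equal values at two points that differ in both coordinates, whereas a smooth scalar function has whole level curves.

\subsection{Distributed Block Codes}

Logarithms are natural. A \emph{box} is a product of intervals. The vector $X$ has density $f$ on an open box $\Omega=\Omega_1\times\cdots\times\Omega_N$, possibly unbounded. The computation is $g:\Omega\to\R^d$, and $g_n$ is its $n$th partial derivative. We write $X_S=(X_n)_{n\in S}$ and $X_\nn=(X_l)_{l\ne n}$. Boldface denotes a block of $k$ samples, and functions act on blocks sample by sample. The source block $\bX$ consists of $k$ independent copies of $X$.

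In a \emph{code} of length $k$, encoder $n$ maps $\bX_n=(X_{n,1},\ldots,X_{n,k})$ measurably to a message $M_n$ with at most $e^{kR_n}$ values. The decoder maps $M=(M_1,\ldots,M_N)$ to an estimate $\hat{\mathbf g}$. The functional mean-squared error (fMSE) is $k^{-1}\E|g(\bX)-\hat{\mathbf g}|^2$. Let $\cR(D)$ be the set of rate vectors at which some code, of any length, has fMSE at most $D$. Let $R_{\rm sum}(D)$ be the infimum of $\sum_nR_n$ over $\cR(D)$.

\subsection{Functional Scalar Quantization}

The $n$th \emph{sensitivity profile}~\cite{MGV,SMG} is
\[
\gamma_n(x)=\left(\E\left[|g_n(X)|^2\mid X_n=x\right]\right)^{1/2}.
\]
Entropy-constrained DFSQ uses point densities proportional to $\gamma_n$. With Slepian--Wolf coding of the indices at total rate $R$, and under the regularity conditions of~\cite{MGV}, its fMSE is asymptotic to
\begin{equation}\label{eq:dfsq}
\frac N{12}\exp\Big\{\frac2N\Big(h(X)+\sum_n\E\log\gamma_n(X_n)-R\Big)\Big\}.
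\end{equation}

\subsection{Main Contributions of Paper}

Theorem~\ref{thm:recover} shows that computing $g$ reveals the sources up to the symmetries of $g$, uniformly in the block length. Theorem~\ref{thm:generic} shows that almost every smooth function is rigid. Theorem~\ref{thm:region}, the main result, gives the high-resolution rate region of a rigid function. Theorem~\ref{thm:dich} shows that for analytic $g$ rigidity is also necessary for the formula to hold for all sources. Theorem~\ref{thm:refl} solves a non-rigid case.

The converse is the new part. The achievability proofs combine known tools: Berger--Tung coding, test channels scaled by the sensitivity~\cite{LZ}, and the hybrid of binning and linear hashing due to Ahlswede and Han~\cite{AH}. The construction for Theorem~\ref{thm:dich} adapts the necessity argument of~\cite{HK87}. The converse begins with a conditionally independent copy of the source, a device familiar from~\cite{ZY}. The theme that exceptional behavior on product sets forces algebraic structure recalls the Elekes--R\'onyai theorem~\cite{ER}, which we do not use.

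\section{What an Accurate Decoder Must Learn}\label{sec:recover}

We work under three conditions.
\begin{asparaenum}[HR1.]
\item $H(\lfloor X\rfloor)<\infty$ and $h(X)>-\infty$.
\item The function $g$ is $C^1$ on $\Omega$ and $\E|g(X)|^2<\infty$. For some $r>0$, the function $G(x)=\sup\{\|\nabla g(y)\|:y\in\Omega,\ \|y-x\|_\infty<r\}$ satisfies $\E G(X)^2<\infty$.
\item For each $n$, some component $g^{(n)}$ of $g$ satisfies $h(g^{(n)}(X)\mid X_\nn)>-\infty$.
\end{asparaenum}
The density need not be continuous, bounded or positive.

By HR1, every $h(X_S)$ is finite. Let $p_n(\cdot\mid X_\nn)$ be the conditional density of $g^{(n)}(X)$. The conditions make
\begin{equation}\label{eq:J}
J_n=\log\frac{p_n(g^{(n)}(X)\mid X_\nn)}{f(X_n\mid X_\nn)}
\end{equation}
integrable. The critical values of a $C^1$ function of one variable form a null set, so HR3 gives $g^{(n)}_n(X)\neq0$ almost surely. The change-of-variables formula then gives $\log|g_n(X)|\ge-J_n$. With Jensen's inequality and HR2, it follows that $\log\gamma_n(X_n)$ is integrable.

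\begin{defn}
A \emph{coordinatewise map} is a map $\varphi(x)=(\varphi_1(x_1),\ldots,\varphi_N(x_N))$ between open boxes in $\Omega$ in which each $\varphi_n$ is a $C^1$ diffeomorphism. A Borel function $\pi$ on $\Omega$ is an \emph{invariant} of $g$ if, for every such map,
\begin{equation}\label{eq:inv}
\{x:\ g(\varphi(x))=g(x),\ \pi(\varphi(x))\ne\pi(x)\}\ \text{ has Lebesgue measure zero.}
\end{equation}
We call $g$ \emph{rigid} if $\pi(x)=x$ is an invariant, in which case every $\pi$ is. A \emph{symmetry} of a real-analytic $g$ is an analytic coordinatewise map with $g\circ\varphi=g$ on its whole domain.
\end{defn}

\begin{thm}\label{thm:recover}
Assume HR1--HR3, and let $\pi$ be a countably valued invariant of $g$ with $H(\pi(X))<\infty$. For every $\alpha>0$ there is $D_0>0$ such that every code with fMSE at most $D_0$, whatever its length $k$ and its rates, satisfies
\[
H(\pi(\bX)\mid M)\le k\alpha .
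\]
If $g$ is rigid, this applies to $\pi(x)=\lfloor x/\eta\rfloor$ for every $\eta>0$.
\end{thm}
\begin{IEEEproof} See Appendix~\ref{app:recover}. \end{IEEEproof}

\subsection{Remarks}
\begin{asparaenum}[1.]
\item Uniformity in $k$ is the difficulty. The blocks that produce a given message form a product set. For long blocks of dependent sources, however, the posterior law may occupy a very thin part of that set, as it does for K\"orner--Marton codes. One therefore cannot argue by changing one source at a time.
\item An analytic function that depends on all its arguments is rigid exactly when its only symmetries are identity maps (Lemma~\ref{lem:test}). This can often be checked in a few lines.
\item Suppose $g$ is scalar and $g_n(X)\ne0$ almost surely. Suppose also that $g$ is at most $m$-to-one on almost every line parallel to the $n$th axis, within the support of $X$. Then
\begin{equation}\label{eq:check}
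h(g(X)\mid X_\nn)\ge h(X_n\mid X_\nn)+\E\log|g_n(X)|-\log m ,
\end{equation}
which is a convenient way to verify HR3.
\end{asparaenum}

\subsection{Almost Every Computation Is Rigid}

Sums and products have many symmetries, but in this respect they are exceptional.

\begin{thm}\label{thm:generic}
Let $N\ge2$ and let $g_0:\Omega\to\R$ be any $C^\infty$ function. For Lebesgue-almost every polynomial $P$ of degree at most $N+7$, the function $g=g_0+P$ is rigid, and HR1--HR3 hold for every bounded density with compact support in $\Omega$.
\end{thm}
\begin{IEEEproof} See Appendix~\ref{app:generic}. \end{IEEEproof}

\section{The High-Resolution Rate Region}\label{sec:region}

Let $\cR^*(D)$ be the set of rate vectors for which there are $D_1,\ldots,D_N>0$ with $\sum_nD_n\le D$ such that, for every nonempty $S\subseteq\{1,\ldots,N\}$,
\begin{equation}\label{eq:region}
\sum_{n\in S}R_n\ge h(X_S\mid X_{S^c})+\sum_{n\in S}\Big(\E\log\gamma_n(X_n)-\frac12\log(2\pi eD_n)\Big).
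\end{equation}
Call $g$ \emph{$S$-rigid} if the function $x\mapsto(g(x),x_{S^c})$ is rigid. A rigid function is $S$-rigid for every $S$. Write $\mathbf 1=(1,\ldots,1)$.

\begin{thm}\label{thm:region}
Assume HR1--HR3 and let $\alpha>0$. The following hold for all sufficiently small $D$.
\begin{asparaenum}[(a)]
\item $\cR^*(D)+\alpha\mathbf 1\subseteq\cR(D)$.
\item For every $R\in\cR(D)$ there are $D_n>0$ with $\sum_nD_n\le D$ such that $R+\alpha\mathbf 1$ satisfies \eqref{eq:region} for all $S$ for which $g$ is $S$-rigid.
\end{asparaenum}
In particular, if $g$ is rigid then
\begin{equation}\label{eq:main}
\cR^*(D)+\alpha\mathbf 1\ \subseteq\ \cR(D)\ \subseteq\ \cR^*(D)-\alpha\mathbf 1 ,
\end{equation}
and the minimum sum rate is given by \eqref{eq:sum}.
\end{thm}
\begin{IEEEproof} See Appendix~\ref{app:region}. \end{IEEEproof}

\subsection{Remarks}\label{sec:remarks}
\begin{asparaenum}[1.]
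\item Solving \eqref{eq:sum} for $D$ gives \eqref{eq:dfsq} with $2\pi e$ in place of $12$. For a rigid function, DFSQ with Slepian--Wolf coding therefore loses exactly the space-filling loss of a scalar quantizer. This is $1.53$~dB, or $\frac12\log_2(\pi e/6)\approx0.2546$ bit per source.
\item The limit is attained by Berger--Tung coding followed by evaluation of $g$ at the reconstructed sources. The separation of communication from computation proposed in~\cite{SMG} is thus asymptotically optimal among all codes.
\item For independent sources, the constraints \eqref{eq:region} with $|S|=1$ imply the others. Hence \eqref{eq:main} holds as soon as $g$ is $\{n\}$-rigid for each $n$. This covers every $g$ that is strictly monotonic in each argument.
\item The identity map is rigid. In that case Theorem~\ref{thm:region} is the Zamir--Berger theorem~\cite{ZB} for total squared error.
\end{asparaenum}

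\subsection{A Dichotomy of Analytic Computations}

\begin{thm}\label{thm:dich}
Let $g$ be real-analytic on a neighborhood of the closure of $\Omega$ and depend on all its arguments. Exactly one of the following holds.
\begin{asparaenum}[(a)]
\item Every symmetry of $g$ is an identity map, and \eqref{eq:sum} and \eqref{eq:main} hold for every source satisfying HR1--HR3.
\item The function $g$ has a nontrivial symmetry. For every $\alpha>0$ there is then a source satisfying HR1--HR3, with $f>0$ almost everywhere on $\Omega$, for which $R_{\rm sum}(D)$ lies at least $\log2-\alpha$ below the formula \eqref{eq:sum} for all small $D$.
\end{asparaenum}
\end{thm}
\begin{IEEEproof} See Appendix~\ref{app:dich}. \end{IEEEproof}

\subsection{Computations with a Reflection Symmetry}

Theorem~\ref{thm:recover} also gives exact answers on the second side of the dichotomy.

\begin{thm}\label{thm:refl}
Let $\Omega=\R^2$ and assume HR1--HR3. Suppose that $f(-x)=f(x)$, that $g$ is analytic with $g(-x)=g(x)$, and that every symmetry of $g$ is a restriction of $x\mapsto x$ or $x\mapsto-x$. Then \eqref{eq:main} holds after the right side of \eqref{eq:region} for $S=\{1,2\}$ is lowered by
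\begin{equation}\label{eq:saving}
\log2-H\big(\operatorname{sgn}(X_1X_2)\,\big|\,|X_1|,|X_2|\big).
\end{equation}
The two individual constraints are unchanged.
\end{thm}
\begin{IEEEproof} See Appendix~\ref{app:refl}. \end{IEEEproof}

\section{Examples}\label{sec:ex}

Conditions HR1--HR3 hold whenever $g$ is a scalar polynomial depending on all its arguments and $f$ is bounded with finite moments of all orders. Only HR3 needs comment. If $g_n$ has degree $m\ge1$, then after a rotation it is a constant multiple of a polynomial that is monic in one variable. So $\{|x|\le s,\ |g_n(x)|\le\epsilon\}$ has volume $O(s^{N-1}\epsilon^{1/m})$. Taking $s=\epsilon^{-1/(2mN)}$ shows that $\Pr\{|g_n(X)|\le\epsilon\}$ decays at least as a power of $\epsilon$, and \eqref{eq:check} applies.

\begin{ex}\label{ex:quad}
Let $N\ge2$ and $g(x)=x^{\mathsf T}Ax$, where $A$ is symmetric and invertible with no zero entries. Mixed derivatives of $g\circ\varphi=g$ give $\varphi_n'\varphi_l'=1$ for $n\ne l$. Hence $\varphi(x)=\Lambda x+b$ with $\Lambda$ diagonal. The quadratic terms force $\Lambda=\pm I$, and the linear terms force $b=0$. Thus $g$ is rigid on the positive orthant, and \eqref{eq:main} holds for nonnegative sources of the above kind, however strongly dependent.
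\end{ex}

\begin{ex}
Take the same $g$ with $N=2$, and let $X$ be a zero-mean, unit-variance Gaussian pair with correlation $\rho\in(-1,1)$. Theorem~\ref{thm:refl} applies. With $h_b$ the binary entropy, the best code saves exactly
\[
\log2-\E\,h_b\!\left(\frac1{1+\exp\{2\rho|X_1X_2|/(1-\rho^2)\}}\right)
\]
relative to \eqref{eq:sum}. The saving is positive for $\rho\ne0$ and tends to one bit as $|\rho|\to1$.
\end{ex}

\begin{ex}\label{ex:lattice}
For the same pair and $g(x)=x_1-x_2$, formula \eqref{eq:sum} reads $\log(2\sqrt{1-\rho^2}/D)$. The lattice codes of~\cite{KP} achieve $\log(4(1-\rho)/D)$, which is smaller by an unbounded amount as $\rho\to1$. Now let
\[
g(x)=x_1-x_2+\epsilon\,(x_1^3+x_1x_2),\qquad\epsilon\ne0 .
\]
A symmetry again satisfies $\varphi_1'\varphi_2'=1$, so it is affine. The coefficient of $x_1^3$ forces both slopes to be $1$. The coefficients of $x_1^2$ and $x_1$ then force both shifts to vanish. So $g$ is rigid and \eqref{eq:sum} is the true limit. An arbitrarily weak nonlinearity removes the entire advantage of structured codes as $D\to0$.
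\end{ex}

\begin{ex}
Let the sources be independent standard normals and $g(x)=\sum_nx_n^2$, as in~\cite[Example 3]{SMG}. The signs are independent of the magnitudes and do not affect $g$, so any code may fix them at their most favorable values. The problem reduces to coding the magnitudes, to which Remark~3 of Sec.~\ref{sec:remarks} applies. The least fMSE of any code of total rate $R$ is asymptotic to
\[
N e^{2\E\log|X_1|}\,e^{-2R/N}\approx0.281\,N e^{-2R/N}.
\]
\end{ex}

\section{Conclusions}\label{sec:concl}

For a rigid function, accurate distributed computation requires conveying the sources. Knowledge of the function helps only in deciding how finely each source is described at each point, and the sensitivity profiles of DFSQ make that decision optimally among all codes.

We have not determined the region for a general non-rigid function of dependent sources; the Gaussian difference is such a case. Our proof gives no rate of convergence, and Example~\ref{ex:lattice} indicates that any rate must depend on how close $g$ is to having a symmetry. Finally, the conditions exclude functions such as the minimum, which ignore an argument on part of their domain.

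\appendices

\section{Proof of Theorem~\ref{thm:recover}}\label{app:recover}

We use the standard facts that relative entropy is jointly lower semicontinuous under weak convergence, and that mutual information is the limit of its values under refining quantizations. For a probability measure $\mu$ on pairs $(x,x')\in\R^N\times\R^N$, let $\mu_n$ be the law of $(x_n,x_n')$. Put
\[
\mathcal E=\{(x,x')\in\Omega^2:\ g(x)=g(x'),\ \ g_n(x)\ne0\text{ and }g_n(x')\ne0\text{ for all }n\}.
\]

\begin{lem}\label{lem:graph}
Let $g$ be $C^1$. If $\mu(\mathcal E)=1$ and $\mu\ll\bigotimes_n\mu_n$, then $\mu$ is concentrated on the graphs of countably many coordinatewise maps. If $g$ is $C^\infty$ or analytic, the maps can be taken to be so too.
\end{lem}
\begin{IEEEproof}
Fix $n$. By an \emph{arc} we mean the graph of a diffeomorphism, as smooth as $g$, between open subintervals of $\Omega_n$. Freeze $(x_\nn,x'_\nn)$ and consider the resulting section of $\mathcal E$ in $\Omega_n^2$. At any of its points, choose $u\in\R^d$ orthogonal to neither $g_n(x)$ nor $g_n(x')$. The implicit function theorem, applied to $\langle u,g(x)-g(x')\rangle=0$, places the nearby part of the section in an arc. So each section is covered by countably many arcs.

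Among countable unions of arcs, choose one, $\Gamma_n$, of largest $\mu_n$-measure; the union of a maximizing sequence will do. By maximality, the part of each section outside $\Gamma_n$ is $\mu_n$-null. By Fubini's theorem, $\mathcal E\cap\{(x_n,x_n')\notin\Gamma_n\}$ is null for $\bigotimes_l\mu_l$, and hence for $\mu$. Thus $\mu$ is concentrated on $\prod_n\Gamma_n$, which is a countable union of the required graphs.
\end{IEEEproof}

\begin{lem}\label{lem:test}
Let $g$ be $C^\infty$, with each $g_n\ne0$ almost everywhere. If $\pi$ is not an invariant, then \eqref{eq:inv} fails for a $C^\infty$ map. If $g$ is analytic, it fails for a symmetry.
\end{lem}
\begin{IEEEproof}
Suppose \eqref{eq:inv} fails for $\varphi$. Let $V$ be uniform on a bounded subset of positive measure of the set in \eqref{eq:inv}. Having a density, $V$ has a law that is absolutely continuous with respect to the product of its marginals. Hence Lemma~\ref{lem:graph} applies to the law of $(V,\varphi(V))$. One of the resulting maps $\psi$ agrees with $\varphi$ on a positive-measure part of the set, so \eqref{eq:inv} fails for $\psi$. In the analytic case, $g\circ\psi-g$ vanishes on a set of positive measure and therefore identically.
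\end{IEEEproof}

We now prove the theorem. Consider a code of length $k$ with fMSE at most $D$, where $\delta=\sqrt D<\min(r,1)$. Below, $K$ denotes finite constants that depend only on $f$ and $g$. Let $\tau=\sum_nh(X_n)-h(X)$.

Let $\bX'$ be a conditionally independent copy of $\bX$ given $M$. Quantize both blocks at the scale of the error:
\[
\mathbf Y=\lfloor\bX/\delta\rfloor,\qquad\mathbf Y'=\lfloor\bX'/\delta\rfloor,\qquad\bA_n=(\mathbf Y_n,\mathbf Y'_n).
\]
These have finite entropy by HR1. Let $Q$ be uniform on $\{1,\ldots,k\}$ and independent of everything else. Plain letters $X,X',Y,Y',A$ denote the samples at time $Q$. Let $T$ consist of $Q$ and all samples of $\bA=(\bA_1,\ldots,\bA_N)$ before time $Q$. Both $X$ and $X'$ have density $f$. Since the two blocks share the decoder output,
\begin{equation}\label{eq:close}
\E|g(X)-g(X')|^2\le4\delta^2 .
\end{equation}

\emph{Step 1: given $T$, the pairs $A_n$ have bounded dependence.} Let $P$ be the law of $(\bX,\bX')$. Let $\tilde P$ be the law produced by the same encoders and the same copying when the $N$ sources are made independent with unchanged marginals. Under $\tilde P$ the posterior given $M$ factors over $n$, so the $N$ pairs $(\bX_n,\bX'_n)$ are independent. By the chain rule,
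\[
\mathrm{KL}(P\|\tilde P)=\mathrm{KL}(P_{\bX}\|\tilde P_{\bX})+\mathrm{KL}(P_{\bX'|M}\|\tilde P_{\bX'|M}\mid P_M)=2k\tau-\mathrm{KL}(P_M\|\tilde P_M)\le2k\tau .
\]
Quantization does not increase relative entropy, and the closest product measure to a law is the product of its marginals. Hence $\sum_nH(\bA_n)-H(\bA)\le2k\tau$. Since $H(\bA)=kH(A|T)$ and $H(\bA_n)\ge kH(A_n|T)$,
\begin{equation}\label{eq:tc}
\sum_nH(A_n|T)-H(A|T)\le2\tau .
\end{equation}
In particular, $I(A_n;A_\nn|T)\le2\tau$ for each $n$.

\emph{Step 2: the other indices nearly determine $Y_n'$.} Let $Z=\lfloor g^{(n)}(X')/\delta\rfloor$. Fix a point $x(y)\in\Omega$ in each quantizer cell $y$ that meets $\Omega$. Then
\[
\big|Z-\lfloor g^{(n)}(x(Y))/\delta\rfloor\big|\le1+|g(X')-g(X)|/\delta+\sqrt N\,G(X).
\]
By \eqref{eq:close} and HR2, the integer on the left has bounded second moment, and hence bounded entropy. So $H(Z|Y)\le K$, and likewise $H(Z|Y')\le K$. Therefore
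\begin{align*}
H(Y_n'\mid Y,Y'_\nn)&\le H(Z|Y)+H(Y'_n\mid Z,Y'_\nn)\\
&=H(Z|Y)+H(Z|Y')+H(Y'_n|Y'_\nn)-H(Z|Y'_\nn)\ \le\ K .
\end{align*}
The last step uses HR1, HR3 and the bounds
\[
H(Y'_n)\le H(\lfloor X_n\rfloor)+\log(3/\delta),\qquad H(Z|Y'_\nn)\ge H(Z|X'_\nn)\ge h(g^{(n)}(X)|X_\nn)+\log(1/\delta).
\]

\emph{Step 3: $T$ carries bounded information about each $Y_n$.} By Steps 1 and 2,
\[
H(Y_n'\mid Y_n,T)\le H(Y'_n\mid Y_n,A_\nn)+I(A_n;A_\nn|T)\le K .
\]
Consequently
\[
\sum_nH(Y_n)-\tau\stackrel{(a)}{\le}H(Y)\stackrel{(b)}{\le}H(A|T)\le\sum_nH(A_n|T)\le\sum_nH(Y_n|T)+K,
\]
where (a) is data processing and (b) holds because $kH(Y)=H(\mathbf Y)\le H(\bA)$. Thus
\begin{equation}\label{eq:spread}
\sum_nI(Y_n;T)\le K .
\end{equation}

\emph{Step 4: passage to the limit.} Suppose the theorem fails. Take a sequence of codes with $D\to0$ and $H(\pi(\bX)|M)>k\alpha$. For the $j$th code, let $\mu^j$ be the conditional law of $(\delta Y,\delta Y')$ given $T$, viewed as a random probability measure on $\R^{2N}$. The mean measures $\E\mu^j$ are tight, so the laws of the $\mu^j$ are tight for the weak topology. Pass to a subsequence along which $\mu^j$ converges in distribution to a random probability measure $\mu$.

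The laws of $(X,X')$ then converge weakly to $\bar\mu=\E\mu$, and both marginals of $\bar\mu$ have density $f$. By \eqref{eq:close}, the continuity of $g$ on $\Omega$, and the fact that $g_n(X)\ne0$ almost surely, we have $\bar\mu(\mathcal E)=1$. So $\mu(\mathcal E)=1$ almost surely.

Let $\nu_n^j$ be the law of $\delta Y_n$, which converges to the law $\nu_n$ of $X_n$. Write $\mu_{x_n}$ for the $x_n$-marginal of $\mu$. Bounds \eqref{eq:tc} and \eqref{eq:spread} say that
\[
\E\Big[\mathrm{KL}\Big(\mu^j\,\Big\|\bigotimes_n\mu^j_n\Big)+\sum_n\mathrm{KL}(\mu^j_{x_n}\|\nu^j_n)\Big]\le K .
\]
By lower semicontinuity the same bound holds for $\mu$ and $\nu_n$. So, almost surely, $\mu\ll\bigotimes_n\mu_n$ and each $\mu_{x_n}$ has a density. It follows that the $x$-marginal of $\mu$ has a density on $\R^N$.

By Lemma~\ref{lem:graph}, each such $\mu$ is concentrated on countably many graphs $x'=\varphi(x)$. For each graph, the set in \eqref{eq:inv} is Lebesgue-null and hence null for the $x$-marginal. Therefore $\pi(x)=\pi(x')$ holds $\mu$-almost everywhere, and so also $\bar\mu$-almost everywhere.

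\emph{Step 5: conclusion.} For any Borel set $B$, we have $\Pr\{X\in B,X'\in B\}\to\bar\mu(B\times B)$. Indeed, the marginals never change, and $1_B$ can be approximated in $L^1(f)$ by continuous functions with values in $[0,1]$. Summing over the level sets of $\pi$ and using Fatou's lemma gives $\Pr\{\pi(X)=\pi(X')\}\to1$.

Let $\pi^\circ$ be obtained from $\pi$ by merging all but finitely many values, with $H(\pi(X)|\pi^\circ(X))<\alpha/2$. Since $X$ and $X'$ are independent given $(M,Q)$,
\[
\tfrac1kH(\pi(\bX)|M)\le H(\pi(X)\mid M,Q,X')\le\alpha/2+H(\pi^\circ(X)\mid\pi^\circ(X')).
\]
The last term tends to zero by Fano's inequality. This contradicts the choice of the codes. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:generic}}\label{app:generic}

We count dimensions twice. Consider $q$ smooth equations in $(P,\theta)$, where $\theta$ ranges over an open subset of $\R^s$. Suppose that for each $\theta$ they are affine in $P$ and of rank $q$. If $s<q$, the solutions form a manifold of smaller dimension than the space of polynomials. Almost every $P$ then admits no solution.

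First take $\theta=x$ and the $N+1$ equations $\partial_n^jg(x)=0$, $1\le j\le N+1$. For almost every $P$ and every $n$, each point has a box neighborhood on which one of these derivatives is bounded away from zero. Consider a segment parallel to the $n$th axis in such a box. By Rolle's theorem, $g$ is at most $(N+1)$-to-one on it. The part where $|g_n|\le\epsilon$ has length $O(\epsilon^{1/N})$, because $|u^{(j)}|\ge1$ on an interval implies that $\{|u|\le\epsilon\}$ has length at most $C_j\epsilon^{1/j}$~\cite{CCW}. Thus $\log|g_n|$ is locally integrable. For a bounded density of compact support, a finite cover by such boxes and \eqref{eq:check} give HR3, while HR1 and HR2 are immediate.

Now suppose that such a $g$ is not rigid. By Lemma~\ref{lem:test}, some $C^\infty$ coordinatewise map has $g(\varphi(x))=g(x)$ and $\varphi(x)\ne x$ on a set of positive measure. All derivatives of a smooth function vanish almost everywhere on its zero set. So at some $x$ with $\varphi(x)\ne x$, the Taylor polynomials of order $4$ of $g\circ\varphi$ and $g$ agree.

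These are $q=\binom{N+4}4$ equations in $P$ and the $s=6N$ parameters $x_n$ and $\varphi_n^{(j)}(x_n)$, $0\le j\le4$. To see that they have full rank in $P$, let $\ell$ be an affine function vanishing at $\varphi(x)$ but not at $x$. The polynomials $\ell^5P_0$ with $\deg P_0\le4$ have zero Taylor polynomial of order $4$ at $\varphi(x)$ and an arbitrary one at $x$. Their degree is at most $9\le N+7$. Since $\binom{N+4}4>6N$ for $N\ge2$, almost every $P$ gives a rigid function. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:region}}\label{app:region}

\subsection{Converse}

For $\eta=2^{-j}$, let $C_n=\lfloor X_n/\eta\rfloor$ and $\varepsilon(\eta)=\max_nI(X_n;X_\nn|C_n)$. Each term equals $I(X_n;X_\nn)-I(C_n;X_\nn)$, so $\varepsilon(\eta)\to0$ as $\eta\to0$. The next lemma bounds the uncertainty left inside these coarse cells. It does not use rigidity.

\begin{lem}\label{lem:local}
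Assume HR1--HR3 and let $\alpha>0$. For all sufficiently small $\eta$, every $D>0$, and every code with fMSE at most $D$, there are $D_n>0$ with $\sum_nD_n\le D$ and
\[
\tfrac1kh(\bX_n\mid M_n,\bC_n)\le\tfrac12\log(2\pi eD_n)-\E\log\gamma_n(X_n)+\alpha\qquad\text{for all }n .
\]
\end{lem}
\begin{IEEEproof}
Fix $a\in(0,\frac12)$. We will choose parameters $L$, $\beta$ and $\eta$, in that order, independently of the code and of $D$. Put $\delta=\sqrt D$ and $\varepsilon=\varepsilon(\eta)$. Let $X,C,\hat g$ be the samples at an independent uniform time $Q$, and let $Z=(g(X)-\hat g)/\delta$, so that $\E|Z|^2\le1$. Abbreviate $\gamma_n(X_n)$ to $\gamma_n$. Define
\[
\cU_n=(Q,M_n,\bC_n,X_{n,1},\ldots,X_{n,Q-1}),\qquad\cV_n=(\cU_n,\bX_\nn).
\]
Note that $\cV_n$ determines $\hat g$, $C$, and $(X_l,\cU_l)$ for $l\ne n$. By the chain rule, and because $M_n$ is a function of $\bX_n$,
\begin{equation}\label{eq:UV}
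\tfrac1kh(\bX_n|M_n,\bC_n)=h(X_n|\cU_n),\qquad I(X_n;\cV_n|\cU_n)=\tfrac1kI(\bX_n;\bX_\nn|M_n,\bC_n)\le\varepsilon .
\end{equation}

\emph{Step 1: the errors of the encoders add.} Let $\xi_n$ be $(X_n-c_n)/\delta$ clipped to $[-L,L]$. Here $c_n$ is a function of $\cU_n$, chosen by the intermediate value theorem so that $\E[\xi_n|\cU_n]=0$. Put $m_n=\E[\xi_n|\cV_n]$. Pinsker's inequality and \eqref{eq:UV} give
\begin{equation}\label{eq:pinsker}
\E m_n^2\le2L^2\varepsilon .
\end{equation}

Consider the values of $g_n$ on the part of cell $C$ inside $\Omega$. Take the point of least norm in their closed convex hull, and scale it down to norm $\beta$ if it is longer. Call the result $v_n=v_n(C)$. Then $\langle v_n,g_n(x)\rangle\ge|v_n|^2$ throughout the cell. Also $|v_n|\le|g_n(X)|$, and $|v_n|\to\min(|g_n(X)|,\beta)$ as $\eta\to0$.

Given $\cV_n$, both $\xi_n$ and $\langle v_n,Z\rangle-|v_n|^2\xi_n$ are nondecreasing functions of $X_n$ on its cell. Their conditional covariance is therefore nonnegative, and \eqref{eq:pinsker} gives
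\[
\E\big[(\langle v_n,Z\rangle-|v_n|^2\xi_n)\xi_n\big]\ge\E\big[(\langle v_n,Z\rangle-|v_n|^2\xi_n)m_n\big]\ge-(\beta+\beta^2L)L\sqrt{2\varepsilon}.
\]
For $l\ne n$, conditioning on $\cV_n$ gives
\[
\big|\E[\langle v_n,v_l\rangle\xi_n\xi_l]\big|=\big|\E[\langle v_n,v_l\rangle m_n\xi_l]\big|\le\beta^2L^2\sqrt{2\varepsilon}.
\]
Expanding $\E|Z-\sum_nv_n\xi_n|^2\ge0$ now yields
\begin{equation}\label{eq:add}
\sum_n\E[|v_n|^2\xi_n^2]\le1+K(N,L,\beta)\sqrt\varepsilon .
\end{equation}

Since the source is memoryless, $\cU_n$ and $X_\nn$ are independent given $X_n$. Hence
\[
\E[\gamma_n^2\xi_n^2]=\E[|g_n(X)|^2\xi_n^2]\le\E[|v_n|^2\xi_n^2]+L^2\E\big[|g_n(X)|^2-|v_n|^2\big].
\]
Let $\lambda_n=\exp\E[\log\gamma_n|C_n]$. Then $\E\log\lambda_n=\E\log\gamma_n$. Moreover $\lambda_n^2\le\E[\gamma_n^2|C_n]$, and the latter tends to $\gamma_n^2$ in mean as $\eta\to0$. So for any given $L$, taking $\beta$ large and then $\eta$ small in \eqref{eq:add} ensures
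\begin{equation}\label{eq:budget}
\sum_n\E[\gamma_n^2\xi_n^2]\le1+a,\qquad\sum_n\E[\lambda_n^2\xi_n^2]\le1+a,\qquad\varepsilon\le a .
\end{equation}
In particular, the clipping event $F_n=\{|\xi_n|=L\}$ satisfies
\begin{equation}\label{eq:rare}
\Pr(F_n)\le\Pr\{\gamma_n^2\le1/L\}+2/L ,
\end{equation}
and the right side tends to zero as $L\to\infty$.

\emph{Step 2: from clipped errors to entropy.} Let $d_n=a+\E[\lambda_n^2\xi_n^2]\in[a,2]$. We compare the conditional law of $X_n$ with two functions determined by $\cV_n$. The first, $q_1$, is the Gaussian density with mean $c_n$ and variance $\delta^2d_n/\lambda_n^2$. The second is
\[
q_2(x_n)=\frac{f(x_n|X_\nn)}{p_n(z|X_\nn)}\cdot\frac{e^{-|z-\hat g^{(n)}|/\delta}}{2\delta},\qquad z=g^{(n)}(x_n,X_\nn),
\]
taken to be zero where $p_n$ vanishes. Under $f(\cdot|X_\nn)$ the variable $z$ has density $p_n(\cdot|X_\nn)$, so $\int q_2\le1$. Recalling \eqref{eq:J},
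\begin{align*}
-\log(\delta q_1(X_n))&=\tfrac12\log(2\pi d_n)-\log\lambda_n+\lambda_n^2\xi_n^2/(2d_n)&&\text{outside }F_n,\\
-\log(\delta q_2(X_n))&\le J_n+\log2+|Z|&&\text{almost surely.}
\end{align*}
Gibbs' inequality gives $h(X_n|\cV_n)\le-\E\log[(1-a)q_1(X_n)+aq_2(X_n)]$. Keeping only the first term outside $F_n$ and only the second on $F_n$, we obtain
\[
h(X_n|\cV_n)\le\tfrac12\log(2\pi eDd_n)-\E\log\gamma_n-\log(1-a)+\E[1_{F_n}\Psi_n],
\]
where $\Psi_n=\log(2/a)+|J_n|+|Z|+|\log\lambda_n|+\frac12|\log(2\pi d_n)|$.

For fixed $a$, the variables $\Psi_n$ are uniformly integrable over all codes and all choices of the other parameters. Indeed, $J_n$ has a fixed integrable law, $\E|Z|^2\le1$, and $\log\lambda_n$ is a conditional expectation of $\log\gamma_n$. By \eqref{eq:rare} we may therefore choose $L$ at the outset so that $\E[1_{F_n}\Psi_n]\le a$.

Set $D_n=Dd_n/(1+(N+1)a)$. Then $\sum_nD_n\le D$ by \eqref{eq:budget}. By \eqref{eq:UV}, the claimed bound holds with $\alpha$ replaced by $2a-\log(1-a)+\frac12\log(1+(N+1)a)$, which is at most $\alpha$ for small $a$.
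\end{IEEEproof}

Fix $\eta$ as in the lemma. For any $S$,
\begin{align}
k\sum_{n\in S}R_n&\ge H(M_S,\bC_S|\bX_{S^c})-H(\bC_S|M_S,\bX_{S^c})\notag\\
&\stackrel{(a)}{=}kh(X_S|X_{S^c})-h(\bX_S|M_S,\bC_S,\bX_{S^c})-H(\bC_S|M_S,\bX_{S^c})\notag\\
&\stackrel{(b)}{\ge}kh(X_S|X_{S^c})-\sum_{n\in S}h(\bX_n|M_n,\bC_n)-H(\bC_S|M_S,\bX_{S^c}),\label{eq:rate}
\end{align}
where (a) holds because $(M_S,\bC_S)$ is a function of $\bX_S$, and (b) holds because conditioning reduces entropy. Lemma~\ref{lem:local} bounds the middle term, with the same $D_n$ for all $S$.

It remains to bound the last term when $g$ is $S$-rigid. In that case $\tilde g(x)=(g(x),(\arctan x_n)_{n\notin S})$ is rigid and satisfies HR2 and HR3. Let each encoder $n\notin S$ append a fine finite quantization of $\arctan\bX_n$ to its message. This gives a code for $\tilde g$ with fMSE at most $2D$, whose messages are functions of $(M_S,\bX_{S^c})$. Theorem~\ref{thm:recover} gives $H(\bC_S|M_S,\bX_{S^c})\le k\alpha$ for all small $D$, uniformly over codes. This proves (b) with $2\alpha$ in place of $\alpha$, which suffices.

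\subsection{Achievability}

We prove a more general statement that also serves Theorems~\ref{thm:dich} and~\ref{thm:refl}. The first lemma is a form of the Ahlswede--Han scheme~\cite{AH}.

\begin{lem}\label{lem:code}
Let $\E|g(X)|^2<\infty$. Let $U_1,\ldots,U_N$ be real outputs of independent channels with inputs $X_1,\ldots,X_N$, with $I(X;U)<\infty$. Let $\Theta=\sum_nt_n(X_n)$, where the $t_n$ take values in a finite vector space over $\mathbb F_p$. Then $R\in\cR(D)$ whenever $D>\E|g(X)-\E[g(X)|U,\Theta]|^2$ and
\[
\sum_{n\in S}R_n>I(X_S;U_S|U_{S^c})+|S|\,H(\Theta|U)\qquad\text{for all nonempty }S .
\]
\end{lem}
\begin{IEEEproof}
Suppose first that all alphabets are finite. The Berger--Tung theorem~\cite{Berger,Tung,HK80} states that, if $\sum_{n\in S}R'_n>I(X_S;U_S|U_{S^c})$ for all nonempty $S$, then codes of rates $R'_n$ let the decoder form a block $\mathbf U$ whose joint type with $\bX$ converges in probability to the law of $(X,U)$. Use it with $R_n'=R_n-H(\Theta|U)-3\epsilon$ for a small $\epsilon>0$. With probability tending to one, $\boldsymbol\Theta$ then lies in a list, determined by $\mathbf U$, of at most $e^{k(H(\Theta|U)+\epsilon)}$ sequences.

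Each encoder also sends the image of $t_n(\bX_n)$ under a common, uniformly random linear map whose rate lies between $H(\Theta|U)+2\epsilon$ and $H(\Theta|U)+3\epsilon$. The sum of these images is the image of $\boldsymbol\Theta$. By the union bound, it identifies $\boldsymbol\Theta$ within the list with probability tending to one. Fix a good map and estimate $g$ sample by sample from $(\mathbf U,\boldsymbol\Theta)$.

In general, first replace each $U_n$ by a fine finite quantization. This changes the estimation error, $H(\Theta|U)$, and $I(X_S;U_S|U_{S^c})=I(X;U)-I(X;U_{S^c})$ arbitrarily little. Next replace each channel law by its conditional expectation given a fine finite quantization $\tilde X_n$ of $X_n$ that determines $t_n$. This changes the law of $(X,U)$ arbitrarily little in total variation, so the strict inequalities persist. Finally apply the finite case to $\tilde X$ with the distortion measure $\E[|g(X)-z|^2\mid\tilde X]$, which is bounded over the finitely many reproduction values $z$.
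\end{IEEEproof}

A \emph{folding} splits each $\Omega_n$, apart from finitely many points, into finitely many open intervals called \emph{pieces}. On each piece it specifies a bi-Lipschitz $C^1$ map $\Phi_n$ into $\R$ and a constant label $t_n$ as in Lemma~\ref{lem:code}. A \emph{tile} is a product of pieces. We require that two tiles with the same value of $\Theta=\sum_nt_n$ have the same image under $\Phi=(\Phi_1,\ldots,\Phi_N)$, and that $g$ agrees at their points with equal images. Let $b_n$ be the piece containing $X_n$, let $V=\Phi(X)$, and put
\[
\Delta(S)=H(b|V)-H(b_{S^c}|V_{S^c})-|S|\,H(\Theta|V).
\]

\begin{lem}\label{lem:fold}
For any folding, Theorem~\ref{thm:region}(a) holds with the right side of \eqref{eq:region} lowered by $\Delta(S)$.
\end{lem}
\begin{IEEEproof}
Fix a small $a>0$, and let $\lambda_n$ be $\gamma_n$ clipped to $[a,1/a]$. Let $W_1,\ldots,W_N$ be bounded variables, independent of each other and of $X$, with mean $0$, variance $1$ and $h(W_n)\ge\frac12\log(2\pi e)-a$. Use the channels
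\[
U_n=V_n+\sigma_n\Phi_n'(X_n)W_n/\lambda_n(X_n).
\]
The limits below hold along every sequence with $\sigma=\max_n\sigma_n\to0$, and are therefore uniform in the ratios of the $\sigma_n$.

\emph{Distortion.} From $\Theta$ the decoder knows the open box $B$ that is the image of the tile of $X$. It takes $\hat U=U$ if $U\in B$, and otherwise a point of $B$ within $\operatorname{dist}(U,B)+\sigma$ of $U$. Let $\hat X$ be the preimage of $\hat U$ in the tile of $X$. By the definition of a folding, $g(\hat X)$ is a function of $(U,\Theta)$. We have $|\hat X-X|\le K\sigma$ for a constant $K$, and almost surely $\hat X_n-X_n=\sigma_nW_n/\lambda_n(X_n)+o(\sigma)$. By HR2 and dominated convergence,
\[
\E|g(\hat X)-g(X)|^2=\sum_n\sigma_n^2\E\frac{\gamma_n^2(X_n)}{\lambda_n^2(X_n)}+o(\sigma^2)\le\sum_n\sigma_n^2\big(1+a^2\E\gamma_n^2(X_n)\big)+o(\sigma^2).
\]

\emph{Rates.} Fix $\eta$. For small $\sigma$, the vector $\lfloor U_S/\eta\rfloor-\lfloor V_S/\eta\rfloor$ lies in $\{-1,0,1\}^S$, and it is zero with probability tending to one. Hence
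\[
\limsup h(U_S)\le\limsup H(\lfloor U_S/\eta\rfloor)+|S|\log\eta=H(\lfloor V_S/\eta\rfloor)+|S|\log\eta .
\]
Since $H(\lfloor V_S\rfloor)<\infty$, the right side tends to $h(V_S)$ as $\eta\to0$. Together with lower semicontinuity of $I(U_S;U_{S^c})$ and $I(\Theta;U)$, this gives
\[
\limsup h(U_S|U_{S^c})\le h(V_S|V_{S^c}),\qquad\limsup H(\Theta|U)\le H(\Theta|V).
\]
Changing variables on each piece gives $h(V_S)=h(X_S)+\sum_{n\in S}\E\log|\Phi_n'(X_n)|-H(b_S|V_S)$. Also
\[
h(U_S|X_S)=\sum_{n\in S}\big(h(W_n)+\log\sigma_n+\E\log|\Phi'_n(X_n)|-\E\log\lambda_n(X_n)\big).
\]
Since $I(X_S;U_S|U_{S^c})=h(U_S|U_{S^c})-h(U_S|X_S)$, the rate threshold in Lemma~\ref{lem:code} is at most
\[
h(X_S|X_{S^c})-\Delta(S)+\sum_{n\in S}\big(\E\log\lambda_n(X_n)-\tfrac12\log(2\pi e\sigma_n^2)+a\big)+o(1).
\]
Take $\sigma_n^2=(1-a)D_n$. As $a\to0$, $\E\log\lambda_n(X_n)\to\E\log\gamma_n(X_n)$. So for $a$ small, and then $D$ small, all the strict inequalities of Lemma~\ref{lem:code} hold.
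\end{IEEEproof}

The trivial folding has one piece for each source, $\Phi(x)=x$ and $\Delta=0$. It gives part (a), and with it \eqref{eq:main}. For any folding, the lowered right side of \eqref{eq:region} is $h(V_S|V_{S^c})$ plus a sum over $n\in S$. The chain-rule allocation $h(V_n|V_1,\ldots,V_{n-1})$ therefore satisfies all the constraints and meets the one for $S=\{1,\ldots,N\}$ with equality. That constraint is smallest when $D_n=D/N$, which gives \eqref{eq:sum}. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:dich}}\label{app:dich}

If every symmetry is an identity map, then (a) follows from Lemma~\ref{lem:test} and Theorem~\ref{thm:region}. Otherwise let $\psi:B\to B'$ be a nontrivial symmetry, and let $S_0\ne\emptyset$ be the set of coordinates that it moves. For $n\in S_0$, shrink $B_n$ so that $B_n$ and $B_n'$ are disjoint and $\psi_n$ is bi-Lipschitz. For $n\notin S_0$, analytic continuation lets us take $B_n=B_n'=\Omega_n$.

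\emph{The folding.} For $n\notin S_0$, use one piece with label $0$. For $n\in S_0$, the pieces are $B_n$, $B'_n$ and the remaining intervals. Let $\Phi_n=\psi_n^{-1}$ on $B_n'$, and let $\Phi_n$ be the identity on all other pieces. Label the pieces with $n\in S_0$ by separate generators of a vector space over $\mathbb F_3$, subject to the single relation
\[
\sum_{n\in S_0}t_n(B_n)=\sum_{n\in S_0}t_n(B'_n).
\]
The indicator vectors of two tiles differ by entries in $\{-1,0,1\}$, and these are distinct modulo $3$. Hence $B$ and $B'$ are the only distinct tiles with equal $\Theta$, and we have a folding.

\emph{The source.} For each $n$, fix a component $g^{(n)}$ that depends on $x_n$. Call a compact box in $\Omega$ with nonempty interior \emph{good} if none of the derivatives $g^{(n)}_n$ vanishes on it. A bounded density on a good box satisfies HR1--HR3. Countably many good boxes cover almost all of $\Omega$. Let $f_1$ be a mixture of the uniform densities on them, with positive weights. If the weights decay fast enough, then $|X|$, $|g(X)|$ and $G(X)$ are square integrable, and concavity of entropy gives the lower bounds in HR1 and HR3.

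Choose a good box $B^\circ\subset B$ for which $\psi(B^\circ)$ is also good, and let $V^\circ$ be uniform on $B^\circ$. Let $f_0$ be the equal mixture of the laws of $V^\circ$ and $\psi(V^\circ)$. Then $f=(1-\epsilon)f_0+\epsilon f_1$ is positive almost everywhere and satisfies HR1--HR3.

Conditioning on the mixture component gives $H(b|V)\ge(1-\epsilon)\log2$. The finitely valued variable $\Theta$ takes one value with probability at least $1-\epsilon$, so $H(\Theta)\to0$ as $\epsilon\to0$. Thus $\Delta(\{1,\ldots,N\})\ge\log2-\alpha/2$ for small $\epsilon$. Lemma~\ref{lem:fold} and the paragraph after it prove (b). \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:refl}}\label{app:refl}

\emph{Achievability.} Take the two half-lines as pieces, with $\Phi_n(x_n)=|x_n|$ and $t_n\in\mathbb F_2$ the sign bit. This is a folding because $g$ is even. Since $f$ is even, each $t_n$ is uniform and independent of $(V,\Theta)$. So $H(b|V)=\log2+H(\Theta|V)$ and $H(b_n|V_n)=\log2$. Hence $\Delta(\{n\})=0$, and $\Delta(\{1,2\})=\log2-H(\Theta|V)$ equals \eqref{eq:saving}. Lemma~\ref{lem:fold} applies.

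\emph{Converse.} By Lemma~\ref{lem:test}, $g$ is $\{n\}$-rigid for $n=1,2$, and every even Borel function is an invariant. Take $\eta$ small enough for Lemma~\ref{lem:local} and so that $\varepsilon(\eta)\le\alpha$. The individual constraints follow from \eqref{eq:rate} as before. For the sum constraint, with the same $D_n$, it suffices to show that for small $D$
\begin{equation}\label{eq:goal}
\tfrac1kH(\bC|M)\le\log2-H(\Theta|V)+3\alpha .
\end{equation}

Let $A_n=\lfloor|X_n|/\eta\rfloor$. Theorem~\ref{thm:recover} gives $H(\bA_1,\bA_2,\boldsymbol\Theta|M)\le k\alpha$ for small $D$. Almost surely, $C_n$ and $(A_n,t_n)$ determine each other, so
\begin{equation}\label{eq:sign}
H(\bC|M)\le k\alpha+H(\bt_1|M_1,\bA_1).
\end{equation}
Moreover,
\begin{align*}
kH(\Theta|V)-k\alpha&\stackrel{(a)}{\le}I(\bt_1;M_1|\bA_1,\bX_2)\\
&\stackrel{(b)}{\le}I(\bt_1;M_1|\bA_1)+I(\bX_2;M_1|\bC_1)\\
&\stackrel{(c)}{\le}k\log2-H(\bt_1|M_1,\bA_1)+k\varepsilon(\eta).
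\end{align*}
Here (a) uses $H(t_1|A_1,X_2)\ge H(t_1|V,t_2)=H(\Theta|V)$ and $H(\bt_1|M_1,\bX_2)\le H(\boldsymbol\Theta|M)$; (b) expands $I(\bt_1,\bX_2;M_1|\bA_1)$ by the chain rule; and (c) holds because $M_1$ is a function of $\bX_1$. Combining this with \eqref{eq:sign} gives \eqref{eq:goal}. Since $\alpha$ is arbitrary, the theorem follows. \hfill$\blacksquare$

\end{document}
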